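# A short proof of the El-Fallah–Kellay–Ransford theorem on Cantor sets and cyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Fallah, Kellay and Ransford proved that an outer function in the weighted Dirichlet space $\mathcal D_\alpha$, $0\le\alpha<1$, is cyclic if its modulus is continuous on the closed disc and vanishes only within a generalized Cantor set of $\alpha$-capacity zero. We give a short, self-contained proof that treats all $\alpha$ at once. It approximates the constant $1$ by averages of explicit holomorphic cut-off functions, and it needs no formula for the Dirichlet integral of an outer function.

## 1. Introduction

Fix $\alpha\in[0,1)$ and put $dA_\alpha=\pi^{-1}(1-|z|^2)^\alpha\,dA$. The Hilbert space $\mathcal D_\alpha$ consists of the holomorphic functions on the unit disc $\mathbb D$ with
$$\mathcal D_\alpha(f):=\int_{\mathbb D}|f'|^2\,dA_\alpha<\infty,$$
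with norm given by $\|f\|_\alpha^2=|f(0)|^2+\mathcal D_\alpha(f)$. The monomials form an orthogonal basis. Write $[f]$ for the closure of the polynomial multiples of $f$. The function $f$ is *cyclic* if $[f]=\mathcal D_\alpha$, or equivalently if $1\in[f]$.

Let $k_0(r)=\log(1/r)$, and let $k_\alpha(r)=r^{-\alpha}$ for $\alpha>0$. A compact subset of the unit circle $\mathbb T$ has *$\alpha$-capacity zero* if every probability measure $\mu$ on it satisfies
$$I_\alpha(\mu):=\iint k_\alpha(|\zeta-\zeta'|)\,d\mu(\zeta)\,d\mu(\zeta')=\infty .$$

Let $(a_n)_{n\ge0}$ be a positive sequence with $a_0\le2\pi$ and $\lambda:=\sup_n a_{n+1}/a_n<1/2$. Start with a closed arc of length $a_0$, and repeatedly remove an open arc from the middle of each remaining arc, so that generation $n$ consists of $2^n$ closed arcs of length $a_n$. The intersection $E$ of all generations is a *generalized Cantor set*. It has Lebesgue measure zero, since $2^na_n\le(2\lambda)^na_0$.

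**Theorem** (El-Fallah, Kellay and Ransford [6, Theorem 1.2]). *Let $\alpha\in[0,1)$ and let $f\in\mathcal D_\alpha$ be outer. Suppose that $|f|$ extends continuously to $\overline{\mathbb D}$, and that $\{\zeta\in\mathbb T:|f(\zeta)|=0\}$ is contained in a generalized Cantor set $E$ of $\alpha$-capacity zero. Then $f$ is cyclic in $\mathcal D_\alpha$.*

### Previous work

Brown and Shields [2] conjectured that an outer function in $\mathcal D_0$ is cyclic whenever its boundary zero set has capacity zero. Chen, Fang and Guo [3] recently disproved this. Malman [8] showed that it fails even for Hölder continuous functions. So, at least for $\alpha=0$, the theorem needs a geometric hypothesis on $E$.

The simplest proof of the theorem that I know of is the original one, given in [5] for $\alpha=0$ and in [6] for $0<\alpha<1$. It first uses a method of Korenblum to show that $[f]$ contains the functions that vanish to high order on $E$. It then approximates $1$ by outer functions with boundary modulus $w(\operatorname{dist}(\cdot,E))$. That proof relies on:

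- Carleson's formula for the Dirichlet integral, or the Richter–Sundberg formula for the local Dirichlet integral;
- an estimate, derived from these formulas, for the outer functions just mentioned under a concavity condition on $w$;
- a regularization theorem, used to construct admissible functions $w$;
- two theorems of Aleman on invariant subspaces;
- Carleson's criterion for a Cantor set to have capacity zero.

The recent papers [4] and [1] prove related cyclicity theorems, for harmonic weights and for $\mathcal D_\alpha$ respectively. They too work with formulas of Carleson–Richter–Sundberg type.

### What is new

The contribution of this paper is a proof of the full theorem that uses none of the five ingredients above, and quotes no result from [5] or [6]. It keeps the two-stage plan and changes both stages.

1. **The approximation of $1$ (Section 4) is different.** Instead of prescribing boundary moduli, we write down one holomorphic cut-off function for each scale, estimate its derivative by the chain rule, and take a weighted average over scales. The capacity hypothesis enters only through its definition, applied to the Cantor measure.
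2. **Korenblum's argument (Section 3) is shortened.** Multiplying two rotated copies of a function replaces the three successive limits in [6] by a single one.

Some ideas are borrowed. The splitting of an outer function in Section 3 is Korenblum's, and estimate (3) is a streamlined form of [6, Lemma 2.1], proved here in full. Sector-valued potentials are a known source of holomorphic distance functions in interpolation theory; see [7]. Weighting cut-offs in inverse proportion to their energies is the familiar series law for resistances.

## 2. Two standard facts

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Throughout, $d=d(z)$ is the Euclidean distance from $z\in\mathbb D$ to $E$. The product rule gives
$$\mathcal D_\alpha(uv)\le 2\|u\|_\infty^2\,\mathcal D_\alpha(v)+2\|v\|_\infty^2\,\mathcal D_\alpha(u).\tag{1}$$

**(F1)** *If $h_n\in[f]$, $\sup_n\mathcal D_\alpha(h_n)<\infty$ and $h_n\to h$ pointwise on $\mathbb D$, then $h\in[f]$.*

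Indeed, $(h_n)$ is bounded in the Hilbert space $[f]$, so a subsequence converges weakly there. Its limit is $h$, because point evaluations are continuous.

**(F2)** *If $f,\varphi\in\mathcal D_\alpha$ are bounded, then $\varphi f\in[f]$.*

Indeed, the Fejér means $\sigma_n$ of the Taylor series of $\varphi$ are polynomials that tend to $\varphi$ pointwise, with $\|\sigma_n\|_\infty\le\|\varphi\|_\infty$ and $\mathcal D_\alpha(\sigma_n)\le\mathcal D_\alpha(\varphi)$. Apply (1) and (F1) to $\sigma_nf$.

## 3. Functions that vanish on $E$

**Proposition A.** *Let $E\subset\mathbb T$ be a nonempty closed set of measure zero. Let $f\in\mathcal D_\alpha$ be a bounded outer function whose boundary modulus $|f^*|$ is essentially bounded away from $0$ on each compact subset of $\mathbb T\setminus E$. If $g\in\mathcal D_\alpha$ and $|g|\lesssim d^2$, then $g^2\in[f]$.*

*Proof.* Multiplying by a constant, we may assume that $|f|\le1$ and $f(0)>0$. Put
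$$L=-\log f(0)=\frac1{2\pi}\int_{\mathbb T}\bigl|\log|f^*|\bigr|\,|d\zeta|.$$

Let $\Gamma$ be the set of points of $\mathbb T$ at arc distance less than $\varepsilon$ from $E$, where $\varepsilon>0$ is small enough that $\Gamma\ne\mathbb T$. Let $\partial\Gamma$ be its boundary in $\mathbb T$, and put
$$\delta=\delta(z)=\operatorname{dist}(z,\partial\Gamma),\qquad g_\varepsilon(z)=g(e^{i\varepsilon}z)\,g(e^{-i\varepsilon}z).$$
In this proof, implied constants are independent of $\varepsilon$ and $z$. Since $\partial\Gamma\subset e^{i\varepsilon}E\cup e^{-i\varepsilon}E$, the hypothesis on $g$ and (1) give
$$|g_\varepsilon|\lesssim\delta^2\le 4,\qquad \mathcal D_\alpha(g_\varepsilon)\lesssim1.\tag{2}$$

For a Borel set $S\subset\mathbb T$, let
$$f_S(z)=\exp\Bigl(\frac1{2\pi}\int_S\frac{\zeta+z}{\zeta-z}\log|f^*(\zeta)|\,|d\zeta|\Bigr).$$
Put $p=f_\Gamma$ and $q=f_{\mathbb T\setminus\Gamma}$. Then $f=pq$ and $|p|,|q|\le1$. We claim that
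$$|p'|+|q'|\lesssim|f'|+\delta^{-2}.\tag{3}$$

If $1-|z|\ge\delta^2$, which includes the case $z=0$, this follows from Cauchy's estimate. Suppose that $1-|z|<\delta^2$. Of the two sets $\Gamma$ and $\mathbb T\setminus\Gamma$, let $T$ be the one containing $z/|z|$ and let $S$ be the other. For $\zeta\in S$, a shortest arc from $z/|z|$ to $\zeta$ meets $\partial\Gamma$, so $|\zeta-z|\ge\delta$. Hence
$$\Bigl|\frac{f_S'(z)}{f_S(z)}\Bigr|\le\frac{2L}{\delta^2},\qquad \log|f_S(z)|\ge-\frac{1-|z|^2}{\delta^2}\,L\ge-2L.$$
Thus, at $z$, we have $|f_S'|\le2L\delta^{-2}$ and
$$|f_T'|=\Bigl|\frac{f'}{f_S}-f_T\frac{f_S'}{f_S}\Bigr|\le e^{2L}|f'|+2L\delta^{-2}.$$
This proves (3).

By (2) and (3),
$$|g_\varepsilon p'|+|g_\varepsilon q'|\lesssim|f'|+1.\tag{4}$$
For fixed $\varepsilon$ the function $1/q$ is bounded, because $|f^*|$ is essentially bounded away from $0$ on $\mathbb T\setminus\Gamma$. So $g_\varepsilon/q$ is bounded. Its derivative $g_\varepsilon'/q-g_\varepsilon q'/q^2$ lies in $L^2(dA_\alpha)$ by (2) and (4). Therefore (F2) gives
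$$g_\varepsilon p=(g_\varepsilon/q)\,f\in[f].$$

Again by (2) and (4), $\mathcal D_\alpha(g_\varepsilon p)\lesssim1$. As $\varepsilon\to0$, the measure of $\Gamma$ tends to $0$, so $p\to1$ and $g_\varepsilon p\to g^2$ pointwise. By (F1), $g^2\in[f]$. $\square$

## 4. Approximating the constant $1$

**Proposition B.** *Let $E$ be a generalized Cantor set of $\alpha$-capacity zero. There are functions $g_n\in\mathcal D_\alpha$ such that $|g_n|\lesssim\min(1,4^nd^2)$ and $\|g_n-1\|_\alpha\to0$.*

In this section, implied constants depend only on $\alpha$ and the sequence $(a_n)$.

*Proof.* **Step 1: the Cantor measure.** Let $\mu$ be the probability measure on $E$ that gives mass $2^{-n}$ to each arc of generation $n$. For $t>0$ put $N(t)=2^n$, where $n\ge0$ is the least integer with $a_n\le t$. Call the arcs of this generation the *$t$-arcs*. They cover $E$, there are $N(t)$ of them, and each has length at most $t$ and mass $1/N(t)$.

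Let $\gamma=\log2/\log(1/\lambda)\in(0,1)$, and let $B(z,t)$ be the closed disc with centre $z\in\mathbb C$ and radius $t$. Then
$$\mu(B(z,t))\lesssim1/N(t),\tag{5}$$
$$N(s)\le2\,(t/s)^\gamma N(t)\qquad(0<s\le t).\tag{6}$$

To see this, let $N(t)=2^n$. Estimate (5) is trivial if $n=0$. Otherwise the arcs of generation $n-1$ have disjoint interiors, length greater than $t$, and mass $2/N(t)$. Only a bounded number of them can meet $B(z,t)\cap\mathbb T$, which lies in an arc of length at most $2\pi t$. This gives (5).

For (6), let $N(s)=2^k$. We may assume that $k>n$. Then $s<a_{k-1}\le\lambda^{k-1-n}t$, and so $2^{k-1-n}\le(t/s)^\gamma$, as required.

Now put
$$t_j=2^{-j},\qquad c_j=\frac1{t_j^\alpha N(t_j)}\qquad(j\ge0).$$
Both for $\alpha=0$ and for $\alpha>0$, we have $k_\alpha(r)\le1+2\sum_{j\ge0}t_j^{-\alpha}\mathbf 1_{\{r\le t_j\}}$. So (5) gives $I_\alpha(\mu)\lesssim1+\sum_jc_j$. Since $E$ has $\alpha$-capacity zero,
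$$\sum_{j\ge0}c_j=\infty.\tag{7}$$

**Step 2: a holomorphic function that measures the distance to $E$.** Let $\beta=(1+\gamma)/2$, so that $\gamma<\beta<1$. Using the principal branch, define
$$G(z)=\int\frac{d\mu(\zeta)}{(1-\bar\zeta z)^\beta},\qquad U(z)=\int\frac{d\mu(\zeta)}{|z-\zeta|^\beta}.$$
Since $\operatorname{Re}(1-\bar\zeta z)>0$, the first integrand lies in the convex sector
$$\Sigma=\{w:\operatorname{Re}w\ge\kappa|w|\},\qquad\kappa=\cos(\beta\pi/2)>0.$$
Hence $G$ takes values in $\Sigma$, and $\kappa U\le|G|\le U$. Differentiating under the integral gives $|G'|\le U/d$, so
$$|G'/G|\lesssim1/d.\tag{8}$$

A point of $E$ nearest to $z$ lies in a $d$-arc, and that arc is contained in $B(z,2d)$. Thus $U(z)\ge(2d)^{-\beta}/N(d)$. In the other direction, (5) and (6) give
$$U(z)=\beta\int_d^\infty\frac{\mu(B(z,r))}{r^{\beta+1}}\,dr\lesssim\frac1{N(d)}\int_d^\infty\frac{(r/d)^\gamma}{r^{\beta+1}}\,dr\lesssim\frac1{d^\beta N(d)}.$$
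So the rescaled function $G_t=t^\beta N(t)\,G$ satisfies $|G_t|\asymp(t/d)^\beta N(t)/N(d)$. By (6),
$$|G_t|\lesssim(t/d)^{\beta-\gamma}\ \text{ where }d\ge t,\qquad |G_t|\gtrsim(t/d)^{\beta-\gamma}\ \text{ where }d\le t.\tag{9}$$

**Step 3: a cut-off at each scale.** Let $m$ be the least integer with $m(\beta-\gamma)\ge2$, and put
$$\chi(w)=e^{-w}\sum_{k=0}^{m-1}\frac{w^k}{k!}.$$
Then $\chi(0)=1$ and $w\chi'(w)=-w^me^{-w}/(m-1)!$. On $\Sigma$ we have $|e^{-w}|\le e^{-\kappa|w|}$, and therefore
$$|\chi(w)|\lesssim\min(1,|w|^{-m}),\qquad|w\chi'(w)|\lesssim\min(|w|^m,|w|^{-m}).$$

Define $u_t=\chi\circ G_t$. Then $u_t'=G_t\,\chi'(G_t)\cdot G'/G$, so (8) and (9) give
$$|u_t|\lesssim\min(1,d/t)^2,\qquad|u_t'|\lesssim\frac{\theta_t}{d},\quad\text{where }\theta_t:=\min(d/t,\,t/d)^2.\tag{10}$$
Also, by (9), $u_t(0)\to\chi(0)=1$ as $t\to0$.

We shall need the estimate
$$\int_{\mathbb D}\frac{\theta_t}{d^2}\,dA_\alpha=\int_{\mathbb D}\frac{t^2}{\max(t,d)^4}\,dA_\alpha\lesssim t^\alpha N(t).\tag{11}$$
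To prove it, choose a point $\zeta_i$ in each $t$-arc. For every $z\in\mathbb D$ there is an $i$ with $r:=|z-\zeta_i|\le d+t$. For this $i$ we have $t+r\le3\max(t,d)$ and $1-|z|^2\le2r$. Summing over $i$ and using polar coordinates about each $\zeta_i$, we bound the integral by a constant times
$$N(t)\int_0^\infty\frac{t^2r^{1+\alpha}}{(t+r)^4}\,dr=t^\alpha N(t)\int_0^\infty\frac{x^{1+\alpha}}{(1+x)^4}\,dx.$$
The last integral is finite, which proves (11).

**Step 4: averaging over scales.** Put
$$S_n=\sum_{j=0}^nc_j,\qquad g_n=\frac1{S_n}\sum_{j=0}^nc_j\,u_{t_j}.$$
By (10), $|g_n|\lesssim\min(1,4^nd^2)$. By (7), $S_n\to\infty$. Since $u_{t_j}(0)\to1$, it follows that $g_n(0)\to1$.

At every point of $\mathbb D$, summing two geometric series gives $\sum_j\theta_{t_j}\le8/3$. Hence, by (10) and the Cauchy–Schwarz inequality,
$$|g_n'|^2\lesssim\frac1{S_n^2\,d^2}\Bigl(\sum_{j=0}^nc_j\theta_{t_j}\Bigr)^2\lesssim\frac1{S_n^2}\sum_{j=0}^nc_j^2\,\frac{\theta_{t_j}}{d^2}.$$
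Integrating, and using (11) together with $t_j^\alpha N(t_j)=1/c_j$, we obtain
$$\mathcal D_\alpha(g_n)\lesssim\frac1{S_n^2}\sum_{j=0}^nc_j=\frac1{S_n}\longrightarrow0.$$
Thus $\|g_n-1\|_\alpha\to0$. $\square$

## 5. Proof of the theorem

Since $|f|$ is continuous on $\overline{\mathbb D}$ and has no zeros on $\mathbb T\setminus E$, the function $f$ satisfies the hypotheses of Proposition A. Let $g_n$ be the functions given by Proposition B. By Proposition A, $g_n^2\in[f]$ for every $n$. Moreover, $g_n(0)^2\to1$ and
$$\mathcal D_\alpha(g_n^2)\le4\|g_n\|_\infty^2\,\mathcal D_\alpha(g_n)\to0.$$
So $g_n^2\to1$ in $\mathcal D_\alpha$. Hence $1\in[f]$, and $f$ is cyclic. $\blacksquare$

## References

These are cited for history and credit only. No proof above depends on them.

1. H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani and A. Hanine, *Superharmonically weighted Dirichlet spaces*, arXiv:2605.13787 (2026).
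2. L. Brown and A. L. Shields, *Cyclic vectors in the Dirichlet space*, Trans. Amer. Math. Soc. 285 (1984), 269–303.
3. B. Chen, X. Fang and F. Guo, *The Brown–Shields conjecture: two approximation theorems and a counterexample*, arXiv:2611.16997 (2026).
4. O. El-Fallah, K. Kellay and H. Mahzouli, *The local Dirichlet integral and applications*, arXiv:2601.04987 (2026).
5. O. El-Fallah, K. Kellay and T. Ransford, *On the Brown–Shields conjecture for cyclicity in the Dirichlet space*, Adv. Math. 222 (2009), 2196–2214; arXiv:0809.4557.
6. O. El-Fallah, K. Kellay and T. Ransford, *Cantor sets and cyclicity in weighted Dirichlet spaces*, J. Math. Anal. Appl. 372 (2010), 565–573; arXiv:1001.4864.
7. J. Gudayol, *Interpolation sets for Hardy–Sobolev spaces on the boundary of the unit ball of $\mathbb C^n$*, arXiv:math/9804112 (1998).
8. B. Malman, *Polar Carleson zero set preventing Dirichlet cyclicity*, arXiv:2611.32235 (2026).
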